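\documentclass[journal]{IEEEtran}

\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GGL}{\mathrm{\Gamma L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\AutO}{\mathrm{Aut}_0}
\newcommand{\AutL}{\mathrm{AutL}}
\newcommand{\AutS}{\mathrm{AutS}}
\newcommand{\AutM}{\mathrm{AutM}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{\bf A short route to the Kasami codes of type 2 and their automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\boldmath
The Kasami code of length $q^2-1$, the related $q$-ary MDS code, and the generalized Kasami codes are described in a uniform way, by closed polygons of zero area in the plane over $\F_q$. From this description we get a short, self-contained proof of the theorem of Shi, Krotov, and Sol\'e that the zero-fixing automorphisms of the first two codes, and of their duals, form the group $\GGL(2,q)$. The proof applies without change to the generalized Kasami codes, for which the result was conjectured. Cyclicity, the dual weight distribution, and complete regularity are rederived on the way.
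\end{abstract}

\section{Introduction}\label{s:intro}

The Kasami codes are among the classical examples of completely regular codes, and so of distance-regular coset graphs \cite[\S\,11.2]{BCN}. For $q$ a power of $2$, the Kasami code $K_q$ of type 2 is the binary cyclic code of length $q^2-1$ whose zeros are a primitive element $\alpha$ of $\F_{q^2}$ and its norm $\alpha^{q+1}$. Its complete regularity goes back to Calderbank and Goethals, see \cite{BRZ}.

Shi, Krotov, and Sol\'e \cite[Th.~2]{SKS} obtained $K_q^\perp$ by concatenating a $[q+1,3,q-1]_q$ code $M_q^\perp$ with a binary Simplex code. A Simplex code over another subfield $\F_p$ gives the generalized Kasami code $K_q^p$ \cite[Th.~4]{SKS}; the extreme cases are $K_q^2=K_q$ and $K_q^q=M_q$. The most substantial result of that paper, \cite[Th.~3]{SKS}, concerns the four codes $K_q$, $K_q^\perp$, $M_q$, $M_q^\perp$. For each of them, the Hamming isometries that fix the code and the zero word are all semilinear and form a group isomorphic to $\GGL(2,q)$. The proof takes five lemmas \cite[Lemmas~5--9]{SKS}. Two of them carry automorphisms between the alphabets, one proves semilinearity for $M_q^\perp$, and one constructs automorphisms by a computation in coordinates. The remaining one bounds the group, using the known intersection array of $M_q$ and two theorems on the automorphisms of Hamming codes \cite{Huffman,Gorkunov}.

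The purpose of this note is to give a simpler proof. We label the words of weight one by the nonzero vectors of the plane $\F_{q^2}$ over $\F_q$, so that a word becomes a polygonal path. Whatever $p$ is, the codewords of $K_q^p$ turn out to be the closed paths of zero area. This condition is visibly invariant under $\GGL(2,q)$. Conversely, an automorphism has to send triangles of nonzero area to triangles of nonzero area, which forces it to be semilinear. No change of alphabet is needed, and the only result we import is the general form of a Hamming isometry. Since $p$ is arbitrary, we also confirm the conjecture in \cite[Remark~3]{SKS} that $K_q^p$ has the same group.

Several ingredients have a history. Borges, Rif\`a, and Zinoviev \cite[Sect.~3]{BRZ} proved that $\GL(2,q)$ acts on $K_q$. They also recognized the codewords of weight $3$ by a vanishing determinant, and counted determinants to find intersection arrays; our area extends their determinant to arbitrary words and alphabets. The graph that we arrive at is the symplectic cover of a complete graph due to Thas and Somma, see \cite[\S\,12.5]{BCN}, \cite{Godsil}. Walks in other such covers were used in \cite{CMM} to describe the Preparata codes. Deducing semilinearity from words of weight $3$ is Gorkunov's approach to the Hamming codes \cite{Gorkunov}. From \cite[Lemmas~7 and~8]{SKS} we keep two ideas: to test additivity at the zeros of two codewords, and to use the words at distance $3$ from the code. Finally, the semilinear automorphisms of doubly extended Reed--Solomon codes and related MDS codes were found by D\"ur \cite{Dur}.

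Section~\ref{s:def} fixes the notation. Section~\ref{s:concat} defines the codes and reproves the concatenation theorems of \cite{SKS}. Section~\ref{s:main} introduces the area and derives the coset graph and the automorphism groups. Section~\ref{s:concl} concludes.

\section{Definitions and notation}\label{s:def}

Throughout, $p\ge2$ is a power of $2$, $q=p^m$ with $m\ge1$, $n=\frac{q^2-1}{p-1}$, and $\Tr$ is the trace from $\F_q$ to $\F_p$.

\subsection{Completely regular codes}

Two words are \emph{neighbors} if they differ in exactly one coordinate. Let $P_0,\ldots,P_\rho$ be the partition of all words by their distance from a code $C$. The code is \emph{completely regular}, with \emph{intersection array} $\{b_0,\ldots,b_{\rho-1};c_1,\ldots,c_\rho\}$, if each word of $P_i$ has $b_i$ neighbors in $P_{i+1}$ and $c_i$ neighbors in $P_{i-1}$. In the \emph{coset graph} of a linear code, two cosets are adjacent when they contain a pair of neighbors.

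\subsection{Automorphisms}\label{ss:aut}

A map $A$ of a vector space is \emph{semilinear} if it is additive and $A(\lambda x)=\lambda^\tau Ax$ for a fixed field automorphism $\tau$.

Every isometry $g$ of a Hamming space that fixes the zero word has the form
\begin{equation}\label{eq:isom}
(gw)_{\pi(r)}=\sigma_r(w_r),
\end{equation}
where $\pi$ permutes the coordinates and each $\sigma_r$ is a permutation of the alphabet fixing $0$, see \cite[\S\,9.2]{BCN}. In particular, $g$ is additive on words with disjoint supports and is determined by its action on the words of weight one.

For a linear code $C$, let $\AutO(C)$ be the group of such isometries with $gC=C$. As in \cite{SKS}, its linear, semilinear, and additive elements form the subgroups
$$\AutM(C)\le\AutS(C)\le\AutL_2(C)\le\AutO(C).$$
The isometry \eqref{eq:isom} is semilinear exactly when $\sigma_r(\lambda)=\mu_r\lambda^\tau$ with the same $\tau$ for all $r$. Replacing each $\mu_r$ by $\mu_r^{-1}$ gives an isometry $g^*$ with $gw\cdot g^*v=(w\cdot v)^\tau$. Thus $g\mapsto g^*$ yields
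\begin{equation}\label{eq:dual}
\begin{aligned}
\AutS(C)&\cong\AutS(C^\perp),\\
\AutM(C)&\cong\AutM(C^\perp).
\end{aligned}
\end{equation}

\subsection{The plane}

We regard $V=\F_{q^2}$ as a plane over $\F_q$, and $\GGL(2,q)$ as the group of its semilinear bijections. The functions
$$N(x)=x^{q+1},\qquad [x,y]=xy^q+x^qy$$
take values in $\F_q$ and satisfy
\begin{equation}\label{eq:polar}
N(x+y)=N(x)+N(y)+[x,y].
\end{equation}
The form $[x,y]$ is $\F_q$-bilinear and vanishes exactly when $x$, $y$ are dependent over $\F_q$. It is therefore the determinant of $x$, $y$ in a suitable basis. So, if $A\in\GGL(2,q)$ has field automorphism $\tau$, there is $\delta\in\F_q^\times$ with
\begin{equation}\label{eq:det}
[Ax,Ay]=\delta\,[x,y]^\tau\qquad\mbox{for all }x,y\in V.
\end{equation}

Let $\nu(x)$ be the square root of $N(x)$ in $\F_q$. It is multiplicative, and $\nu(\lambda x)=\lambda\nu(x)$ for $\lambda\in\F_q$. Hence $V^\times$ is the direct product of $\F_q^\times$ and the group $U=\{u \mid \nu(u)=1\}$ of order $q+1$.

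\section{Concatenation with the Simplex code}\label{s:concat}

The code $M_q\subset\F_q^U$ is defined by the checks $\sum_u w_uu=0$ and $\sum_u w_u=0$. Every $\F_q$-linear functional on $V$ is of the form $[a,\cdot\,]$, so
$$M_q^\perp=\big\{([a,u]+c)_{u\in U}\ \big|\ a\in V,\ c\in\F_q\big\}.$$
Choose a set $D$ of coset representatives of $\F_p^\times$ in $\F_q^\times$, with $1\in D$. The map $\phi(s)=(\Tr(ds))_{d\in D}$ encodes $\F_q$ by a $p$-ary Simplex code, whose nonzero words have weight $(q-q/p)/(p-1)=q/p$. Applying $\phi$ to each symbol gives the \emph{concatenation} $\phi(M_q^\perp)$. Its dual is the \emph{generalized Kasami code} $K=K_q^p$. Note that $K_q^q=M_q$.

We label the coordinate $(d,u)$ by $r=du$, so that $d=\nu(r)$. The labels form a set $R=DU$ of coset representatives of $\F_p^\times$ in $V^\times$, and $K^\perp$ consists of the words
\begin{equation}\label{eq:trace}
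f_{a,c}=\big(\Tr([a,r]+c\,\nu(r))\big)_{r\in R},\quad a\in V,\ c\in\F_q.
\end{equation}
These are the evaluations of all $\F_p$-linear functionals on $V\times\F_q$ at the points $(r,\nu(r))$. Therefore
\begin{equation}\label{eq:checks}
K=\Big\{w\in\F_p^R\ \Big|\ \sum_r w_r\,r=0,\ \sum_r w_r\,\nu(r)=0\Big\}.
\end{equation}

\begin{theorem}[{\cite[Th.~1, 2, 4]{SKS}}]\label{th:concat}
\mbox{}
\begin{itemize}
\item[\rm (i)] The code $K^\perp$ has length $n$ and dimension $3m$. Its nonzero weights are $\frac{q^2-q}{p}$, $\frac{q^2}{p}$, $\frac{q^2+q}{p}$, with frequencies $\frac{q(q^2-1)}{2}$, $q^2-1$, $\frac{q(q-1)^2}{2}$. The words of the middle weight are the $f_{a,0}$, $a\ne0$.
\item[\rm (ii)] Let $\gcd(m,p-1)=1$, and let $\alpha$ be a primitive element of $V$. For a suitable $D$ and order of coordinates, $K$ is the cyclic code with zeros $\beta=\alpha^{2(p-1)}$ and $\theta=\alpha^{(q+1)(p-1)}$. In particular, $K_q^2=K_q$.
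\end{itemize}
\end{theorem}

\begin{proof}
(i) Fix $a\neq0$. For $u,v\in U$ we have $[a,u]=a/u+a^qu$ and
$$[a,u]+[a,v]=(u+v)\big(a^q+a/(uv)\big).$$
So the fibers of $u\mapsto[a,u]$ are the orbits of the involution $u\mapsto a^{1-q}/u$ of $U$. As $|U|$ is odd, there is exactly one fixed point, and $[a,u]=0$ there. Thus the value $0$ is taken once, and $q/2$ other values are taken twice. Hence $([a,u]+c)_{u\in U}$ has weight $q$ for $c=0$, weight $q-1$ for $q/2$ values of $c$, and weight $q+1$ for the remaining $c$. For $a=0\neq c$ the weight is also $q+1$. In particular, only $(a,c)=(0,0)$ gives the zero word, so there are $q^3$ words. It remains to multiply the weights by $q/p$.

(ii) The order $\frac{q-1}{p-1}$ of $\theta$ is congruent to $m$ modulo $p-1$, hence coprime to $p-1$, and we may take $D=\langle\theta\rangle$. Then $R$ is the subgroup of odd order $n$ in $V^\times$, which is generated by $\beta$. Since $\nu(\beta)=\theta$, the ordering $r=\beta^j$ turns the checks \eqref{eq:checks} into $\sum_j w_j\beta^j=\sum_j w_j\theta^j=0$. For $p=2$, the zero $\beta=\alpha^2$ is conjugate to $\alpha$.
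\end{proof}

\begin{remark}
In \cite{SKS}, the zeros of $K$ are called the nonzeros of $K^\perp$, and \cite[Th.~4]{SKS} has $\alpha$ in place of $\beta$. For $p>2$ the replacement is needed, because $\alpha^n\neq1$.
\end{remark}

\section{Classical and generalized Kasami codes}\label{s:main}

\subsection{Area and the coset graph}

For $x=\lambda r$ with $\lambda\in\F_p^\times$ and $r\in R$, let $e_x$ be the word with $\lambda$ in coordinate $r$ and zeros elsewhere, and put $e_0=0$. Then $x\mapsto e_x$ is a bijection from $V$ to the words of weight at most one. For $w\in\F_p^R$, define
$$h(w)=\sum_r w_r\,r,\qquad z(w)=N(h(w))+\Big(\sum_r w_r\,\nu(r)\Big)^2.$$
The pair $(h,z)$ and the pair of check sums in \eqref{eq:checks} determine each other. So $(h,z)$ labels the $q^3$ cosets of $K$ bijectively by $V\times\F_q$, and $K$ itself has the label $(0,0)$.

\begin{lemma}\label{l:area}
If $w=e_{x_1}+\cdots+e_{x_k}$, then
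$$h(w)=\sum_i x_i,\qquad z(w)=\sum_{i<j}[x_i,x_j].$$
\end{lemma}

\begin{proof}
The two check sums are additive and take the values $x$ and $\nu(x)$ on $e_x$. Hence $h(w)=\sum x_i$ and $z(w)=N(\sum x_i)+\sum N(x_i)$. Now apply \eqref{eq:polar}.
\end{proof}

For the path with steps $x_1,\ldots,x_k$, the vector $h$ is the endpoint, and $z$ is the sum in the shoelace formula for the area. In this sense $K$ consists of the closed polygons of zero area.

\begin{corollary}\label{c:cr}
The coset graph of $K_q^p$ does not depend on $p$. The words at distance $0$, $1$, $2$, $3$ from $K$ form the sets
\begin{align*}
P_0&=\{h=0,\ z=0\},& P_1&=\{h\ne0,\ z=0\},\\
P_2&=\{h\ne0,\ z\ne0\},& P_3&=\{h=0,\ z\ne0\},
\end{align*}
and $K$ is completely regular with intersection array
$$\{q^2-1,\,q(q-1),\,1;\ 1,\,q,\,q^2-1\}.$$
\end{corollary}

\begin{proof}
By Lemma~\ref{l:area}, if $w$ has the label $(h,z)$, then its neighbors $w+e_y$, $y\in V^\times$, have the labels $(h+y,\,z+[h,y])$. This rule does not involve $p$. If $h=0$, every $y$ makes the first component nonzero and keeps the second. If $h\ne0$, only $y=h$ makes the first component zero, and it keeps the second; moreover, each value other than $z$ occurs as the second component for exactly $q$ choices of $y$. So neighbors lie in the same or in consecutive sets $P_i$, and the numbers $b_i$, $c_i$ are as stated. As $P_0=K$ and $c_1,c_2,c_3>0$, the $P_i$ form the distance partition.
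\end{proof}

\subsection{Automorphism groups}

The next lemma is a standard step in proofs of the fundamental theorem of affine geometry. We use it once for $K$ and once for $K^\perp$.

\begin{lemma}\label{l:semi}
Let $W$ be a finite vector space of dimension at least $2$, and let $A$ be a permutation of $W$ fixing $0$. Suppose that, whenever $x$, $y$ are independent, so are $Ax$, $Ay$, and $A(x+y)=Ax+Ay$. Then $A$ is semilinear.
\end{lemma}

\begin{proof}
If nonzero $x$, $x'$ span the same line, take $y$ outside it. Then
\begin{align*}
A(x+x')+Ay&=A(x+x'+y)\\
&=Ax+A(x'+y)=Ax+Ax'+Ay.
\end{align*}
So $A$ is additive. Being finite, the set of independent pairs is permuted by $A$, and hence so is the set of dependent pairs. Thus for $x\neq0$ we can write $A(\lambda x)=\tau_x(\lambda)Ax$. For independent $x$, $y$, expanding $A(\lambda x+\lambda y)$ in two ways gives $\tau_x=\tau_{x+y}=\tau_y$. Two nonzero vectors on one line are both independent of any $y$ outside it, so all $\tau_x$ equal one map $\tau$. From $A(\lambda x)=\tau(\lambda)Ax$ we see that $\tau$ is additive, multiplicative, and injective, hence a field automorphism.
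\end{proof}

\begin{lemma}\label{l:code}
$\AutO(K)=\AutS(K)\cong\GGL(2,q)$. Under this isomorphism, $\AutM(K)$ corresponds to the $\F_p$-linear elements of $\GGL(2,q)$.
\end{lemma}

\begin{proof}
Let $A\in\GGL(2,q)$ have field automorphism $\tau$. Since $\tau$ preserves $\F_p$, the map $A$ permutes the lines $\F_p r$, $r\in R$. So $g_A(w)=\sum_r w_r^\tau e_{Ar}$ is a semilinear isometry with $g_Ae_x=e_{Ax}$ for all $x$, and it is linear exactly when $A$ is $\F_p$-linear. Lemma~\ref{l:area} and \eqref{eq:det} give
$$h(g_Aw)=A\,h(w),\qquad z(g_Aw)=\delta\,z(w)^\tau.$$
Hence $A\mapsto g_A$ is an injective homomorphism into $\AutS(K)$.

Conversely, let $g\in\AutO(K)$, and define a permutation $A$ of $V$ by $ge_x=e_{Ax}$. Let $x$, $y$ be independent over $\F_q$. The triangle $w=e_x+e_y+e_{x+y}$ has $h(w)=0$ and $z(w)=[x,y]\ne0$, so $w\in P_3$. Its summands have disjoint supports, and $g$ preserves the distance from $K$. Therefore
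$$gw=e_{Ax}+e_{Ay}+e_{A(x+y)}\in P_3.$$
Now $h(gw)=0$ says that $A(x+y)=Ax+Ay$, and then $z(gw)=[Ax,Ay]\neq0$ says that $Ax$, $Ay$ are independent. By Lemma~\ref{l:semi}, $A\in\GGL(2,q)$. Finally, $g=g_A$, as they agree on the words of weight one.
\end{proof}

\begin{lemma}\label{l:dual}
$\AutO(K^\perp)=\AutS(K^\perp)$.
\end{lemma}

\begin{proof}
Write $g\in\AutO(K^\perp)$ as in \eqref{eq:isom}. It preserves weights, so by Theorem~\ref{th:concat}(i) it permutes $S=\{f_{a,0}\mid a\in V\}$. By \eqref{eq:trace}, we can identify $S$ with the $2m$-dimensional space of $\F_p$-linear functionals on $V$.

Two nonzero words of $S$ are independent if and only if their kernels, or equivalently their supports, are different. So, if $f,f'\in S$ are independent, then so are $gf$, $gf'$. Since $\sigma_r(0)=0$, the functionals $g(f+f')$ and $gf+gf'$ agree wherever $gf$ or $gf'$ vanishes. Two different hyperplanes span $V$, so these functionals are equal.

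By Lemma~\ref{l:semi}, $g(\lambda f)=\lambda^\tau gf$ on $S$ for some automorphism $\tau$ of $\F_p$. For each $r$, a word $f\in S$ with $f_r=1$ now gives $\sigma_r(\lambda)=\sigma_r(1)\lambda^\tau$. Thus $g$ is semilinear.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:aut}
Let $p$ be a power of $2$, let $q=p^m$, and let $C$ be $K_q^p$ or its dual. Then
\begin{gather*}
\AutO(C)=\AutL_2(C)=\AutS(C)\cong\GGL(2,q),\\
\AutM(C)\cong\GL(2,q)\rtimes\mathrm{Gal}(\F_q/\F_p).
\end{gather*}
In particular, the first line holds for $K_q$, $K_q^\perp$, $M_q$, $M_q^\perp$, and $\AutM(M_q)\cong\AutM(M_q^\perp)\cong\GL(2,q)$.
\end{theorem}

\begin{proof}
For $K_q^p$ this is Lemma~\ref{l:code}. For the dual, add Lemma~\ref{l:dual} and \eqref{eq:dual}. The particular cases are $p=2$ and $p=q$.
\end{proof}

\begin{remark}
The last sentence of Theorem~\ref{th:aut} is \cite[Th.~3]{SKS}. The cases $2<p<q$ contain the conjecture of \cite[Remark~3]{SKS}.
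\end{remark}

\section{Conclusion and open problems}\label{s:concl}

Once the second parity check of a Kasami code is read as an area, the alphabet plays no further role, and both the coset graph and the automorphism group follow from properties of a $2\times2$ determinant.

The unions of cosets considered in \cite{BRZ,SKS} fit the same picture. For $T\subset\F_q$ of size $k$, $0<k<q$, the count in Corollary~\ref{c:cr} shows that $\{h=0,\ z\in T\}$ is completely regular with intersection array $\{q^2-1,q(q-k),1;1,kq,q^2-1\}$. We have not determined the automorphism groups of these codes, nor which sets $T$ give equivalent codes. The proof of Lemma~\ref{l:code} does not apply to them as it stands, because they may contain triangles of nonzero area.

\end{document}
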